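\documentclass[twoside]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Gin}{Gin}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\hlex}{\mathrm{hlex}}
\newcommand{\rlex}{\mathrm{rlex}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\ic}{\mathfrak{c}}
\newcommand{\id}{\mathfrak{d}}
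\newcommand{\il}{\mathfrak{l}}
\newenvironment{fact}[1]
{\begin{list}{}{\setlength{\labelwidth}{6ex}\setlength{\leftmargin}{7ex}}
\item[\textbf{(#1)}\hfill]\em}{\end{list}}

\begin{document}

\title[Hilbert scheme strata with bounded cohomology]{A short proof of the connectedness of Hilbert scheme strata with bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 13D45, 13P10}
\keywords{Hilbert scheme, cohomological Hilbert function, distraction, lex ideal}

\begin{abstract}
S.~Fumasoli proved that, in characteristic zero, lower bounds on the cohomology of the ideal sheaf cut out a connected subset of the Hilbert scheme of $\PP^n$, and that this remains true when the Hilbert function is prescribed. We give a short proof which is valid over every field. It uses a single operation on monomial ideals: one factor of one variable is replaced by a linear form with at most three terms. This operation preserves cohomology and, in alternation with lexicographic degeneration, leads to a lex ideal.
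\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $K$ be a field, $n\geq1$ and $p\in\Q[t]$. A point $x$ of the Hilbert scheme $\Hilb^p$ of $\PP^n_K$ determines an ideal sheaf $\mathcal I^{(x)}$ on $\PP^n_{\kappa(x)}$, and with it the \emph{cohomological Hilbert functions}
$$h^i_x(m):=\dim_{\kappa(x)}H^i\bigl(\PP^n_{\kappa(x)},\mathcal I^{(x)}(m)\bigr)\qquad(i\in\N,\ m\in\Z).$$
Given functions $f_0,f_1,\ldots:\Z\to\N$, consider the strata
\begin{align*}
H^\geq&:=\{x\in\Hilb^p\mid h^i_x\geq f_i\text{ for all }i\geq0\},\\
H^=&:=\{x\in H^\geq\mid h^0_x=f_0\}.
\end{align*}
We prove the following statement (cf.\ Theorem \ref{main}), where the empty set counts as connected.

\begin{fact}{0.1}
Both $H^\geq$ and $H^=$ are connected by lines, and hence connected.
\end{fact}

In characteristic zero this is the main theorem of S.~Fumasoli's paper \cite{F}. The connectedness of $\Hilb^p$ itself is due to R.~Hartshorne \cite{H1966}; see \cite{PS} for another proof. Conditions on $h^0_x$ alone were treated in \cite{Go}, \cite{P1997} and \cite{M}.

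The proof in \cite{F} follows the chains of binomial ideals produced by D.~Mall's algorithm \cite{M}. It shows that these ideals are sequentially Cohen-Macaulay, determines their generic initial ideals, and then applies a theorem of J.~Herzog and E.~Sbarra \cite{HS}. A second route to (0.1) is implicit in the work of K.~Pardue \cite{P1996} and Sbarra \cite{S}. Pardue reaches the lex ideal in any characteristic by polarizations, generic specializations and initial ideals, and Sbarra controls local cohomology along the way. So the point of this note is the brevity of the argument, more than the removal of the hypothesis on $K$.

Let $\ia$ be a monomial ideal, $Y$ a variable and $\ell$ a linear form in which $Y$ has coefficient $1$. In each monomial of $\ia$ which is divisible by $Y$, replace exactly one factor $Y$ by $\ell$. This gives an ideal $D(\ia)$, which degenerates to $\ia$. Everything follows from two facts (cf.\ Propositions \ref{cohomology} and \ref{progress}):

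\begin{fact}{0.2}
The ideals $\ia$ and $D(\ia)$ have the same cohomological Hilbert functions.
\end{fact}

\begin{fact}{0.3}
If $\ia$ is not a lex ideal, then for explicit $Y$ and $\ell$ the lexicographic initial ideal of $D(\ia)$ is strictly closer than $\ia$ to being one.
\end{fact}

\noindent
The first is read off from long exact cohomology sequences, the second from a telescoping sum. Beyond basic properties of sheaf cohomology, we quote only the flatness of Gr\"obner deformations, the Semicontinuity Theorem and Serre's Vanishing Theorem. Generic initial ideals, Borel-fixed ideals, polarization and Macaulay's theorem are not needed.

Several of the ideas are borrowed. The plan of alternately spreading out a monomial ideal and degenerating it goes back to \cite{H1966} and \cite{P1996}. The map $D$ is a distraction in the sense of \cite{BCR}, and $D(\ia)$ has the shape of a basic double link from liaison theory. The closest precedent is in the work of G.~Caviglia with M.~Kummini \cite[\S4]{CK} and with Sbarra \cite[\S1]{CS1}. There, distractions of a single factor by a linear form with two terms are iterated to make an ideal stable with respect to one variable. Fact (0.2) is known as well; it is deduced from the results of \cite{S} on polarization in the proof of \cite[1.7]{CS1} (see also \cite[1.5]{CS2}). What we have not found in the literature are the direct proof of (0.2) and the observation (0.3) that linear forms with three terms lead all the way to the lex ideal.

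\section{Preliminaries}

We fix our terminology and recall how an initial ideal gives a line in the Hilbert scheme.

\subsection{Notations and definitions}

\begin{notation}
Let $k$ be an extension field of $K$ and $S=k[X_0,\dots,X_n]$ the homogeneous coordinate ring of $\PP^n_k$. Any basis of $S_1$ may serve as $X_0,\dots,X_n$. For a finitely generated graded $S$-module $M$ put
$$H^i_*(M):=\bigoplus_{m\in\Z}H^i\bigl(\PP^n_k,\widetilde M(m)\bigr).$$
We write $h_M$ for the Hilbert function of $M$ and $h^i_M$ for that of $H^i_*(M)$. A saturated homogeneous ideal $\ia$ satisfies $h^0_\ia=h_\ia$.

If $S/\ia$ has Hilbert polynomial $p$, then $\ia$, saturated or not, defines a $k$-valued point $[\ia]$ of $\Hilb^p$. Every $k$-valued point comes from a saturated ideal. If $x\in\Hilb^p$ is the image of $[\ia]$, then $h^i_x=h^i_\ia$ by flat base change.

The homogeneous lexicographic and reverse lexicographic orders with $X_0>\dots>X_n$ are denoted by $\hlex$ and $\rlex$. The sign $>$ between monomials refers to $\hlex$.
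\end{notation}

\begin{definition}
A \emph{lex segment} is a set, possibly empty, of monomials of one degree which contains with each of its members all greater monomials of that degree. A monomial ideal is a \emph{lex ideal} if its monomials of each degree form a lex segment. Thus each graded piece of a lex ideal is determined by its dimension.
\end{definition}

\begin{definition}
Let $H$ be a subset of $\Hilb^p$. A \emph{line in $H$} over $k$ is a $K$-morphism $\A^1_k\to\Hilb^p$ with image in $H$; it \emph{joins} its values at $0$ and $1$. We call $H$ \emph{connected by lines} if, for every infinite extension $k$ of $K$, any two $k$-valued points of $H$ are joined by a finite chain of lines in $H$ over $k$.
\end{definition}

Such a set is connected, since the residue fields of any two of its points embed over $K$ into a common infinite field.

\subsection{Gr\"obner deformations}

\begin{lemma}\label{line}
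Let $\ia\subset S$ be a homogeneous ideal and $\tau$ a term order.

a) We have $h_\ia=h_{\init_\tau\ia}$, and $h^i_\ia\leq h^i_{\init_\tau\ia}$ for all $i\in\N$.

b) Let $H$ be $H^\geq$ or $H^=$. If $[\ia]$ and $[\init_\tau\ia]$ lie in $H$, then a line in $H$ joins them.
\end{lemma}

\begin{proof}
The Hilbert functions agree by \cite[15.26]{E}. By \cite[15.16, 15.17]{E} there is a flat family of subschemes of $\PP^n_k$ over $\A^1_k$ whose fibres over $1$ and $0$ are defined by $\ia$ and $\init_\tau\ia$. Its fibre over any point $t\neq0$ arises from $\ia$ by extending scalars to $\kappa(t)$ and rescaling the variables, and so has the cohomological Hilbert functions $h^i_\ia$. This gives b). The Semicontinuity Theorem \cite[III.12.8]{H}, applied to the ideal sheaf of the family, gives the inequalities in a).
\end{proof}

\section{Elementary distractions}

In this section $R:=k[X_0,\dots,X_r]\subset S$ with $0\leq r\leq n$. We shall take $r=n$ for $H^\geq$ and $r=n-1$ for $H^=$.

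\begin{definition}
Let $Y$ be one of the variables of $R$ and $\ell\in R_1$ a linear form in which $Y$ has coefficient $1$. The associated \emph{elementary distraction} is the $k$-linear map $D:R\to R$ given on monomials by
$$D(u):=\begin{cases}\ell\,u/Y,&\text{if $Y$ divides $u$;}\\ u,&\text{otherwise.}\end{cases}$$
Every monomial of $D(u)-u$ has smaller degree in $Y$ than $u$.
\end{definition}

\begin{lemma}\label{shape}
Let $\ia\subset R$ be a monomial ideal, $\ib$ the ideal generated by the monomials of $\ia$ not divisible by $Y$, and $\ic:=(\ia:Y)$.

a) We have $\ia=\ib+Y\ic$ and $D(\ia)=\ib+\ell\ic$. In particular, $D(\ia)$ is a homogeneous ideal.

b) If $\tau$ is a lexicographic order with greatest variable $Y$, then $\init_\tau D(\ia)=\ia$.
\end{lemma}

\begin{proof}
a) Let $R'\subset R$ be the polynomial ring in the variables other than $Y$, and $B:=\ia\cap R'$. Then $\ia=B\oplus Y\ic$, whence $\ia=\ib+Y\ic$ and $D(\ia)=B+\ell\ic$. From $R=R'+\ell R$ we get $\ib=B+\ell\ib$. As $\ib\subset\ic$, it follows that $B+\ell\ic=\ib+\ell\ic$.

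b) The map $D$ preserves the $\tau$-leading monomial of every polynomial.
\end{proof}

\subsection{Cohomology of a distraction}

\begin{proposition}\label{cohomology}
Let $\ia\subset R$ be a monomial ideal and $D$ an elementary distraction. Then $h^i_{\ia S}=h^i_{D(\ia)S}$ for all $i\in\N$.
\end{proposition}

\begin{proof}
The formulas of Lemma \ref{shape}~a) are compatible with extension to $S$, so we may assume $R=S$. By Lemmas \ref{shape}~b) and \ref{line}~a) it suffices to show $h^i_\ia\leq h^i_{D(\ia)}$.

Put $Q:=\ic/\ib$ and let $\lambda\in\{Y,\ell\}$. The ring $S/\ib$ is a polynomial ring in $Y$, in which $\lambda$ is monic. So $\lambda$ is a non-zerodivisor on $Q\subset S/\ib$, and $(\ib+\lambda\ic)/\ib=\lambda Q\cong Q(-1)$. We get a commutative diagram with exact rows
$$\begin{CD}
0@>>>\ib(-1)@>>>\ic(-1)@>>>Q(-1)@>>>0\\
@. @VV{\lambda}V @VV{\lambda}V @| \\
0@>>>\ib@>>>\ib+\lambda\ic@>>>Q(-1)@>>>0.
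\end{CD}$$
Let $N^i$ be the image of the connecting map $\delta^i:H^{i-1}_*(Q)\to H^i_*(\ib)$ of the sequence $0\to\ib\to\ic\to Q\to0$, with $N^0:=0$. The connecting maps of the lower row are $\lambda\delta^i$. Hence
$$h^i_{\ib+\lambda\ic}(m)=h^i_\ib(m)+h^i_Q(m-1)-\dim_k(\lambda N^i)_m-\dim_k(\lambda N^{i+1})_m.$$
It is therefore enough to have $\ell N^i\subset YN^i$ for all $i\geq1$. As $N^i$ is an $S$-module, this follows from the

\medskip
\emph{Claim: $N^i=YN^i$ for all $i\geq1$.}
\medskip

Let $M$ be $\ib$ or $Q$. The degree in $Y$ is a second grading on $M$. It passes to the \v Cech complex of the standard affine cover, hence to cohomology, and $\delta^i$ preserves it. In the \v Cech complex of $M/YM$ all terms in which $Y$ is inverted vanish. So the cohomology of $M/YM$ lives only in those $Y$-degrees which occur in $M/YM$. Now use the cohomology sequence of
$$0\to M(-1)\xrightarrow{\ Y\ }M\to M/YM\to0.$$

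The module $Q/YQ$ has no negative $Y$-degrees. Hence every element of $H^{i-1}_*(Q)$ of negative $Y$-degree is a multiple of $Y$.

The module $\ib/Y\ib$ lives in $Y$-degree $0$. Hence the kernel of $Y$ on $H^i_*(\ib)$ lives in $Y$-degree $-1$. As $i\geq 1$, Serre's Vanishing Theorem \cite[III.5.2]{H} shows that each element of $H^i_*(\ib)$ is killed by a power of $Y$. So $H^i_*(\ib)$ has only negative $Y$-degrees.

Thus $N^i$ is spanned by images of elements of negative $Y$-degree, and these elements are multiples of $Y$. This proves the Claim.
\end{proof}

\subsection{Reaching the lex ideal}

\begin{notation}
List the monomials of $R$ by increasing degree, and within each degree in decreasing lexicographic order:
$$1,\ X_0,\ \dots,\ X_r,\ X_0^2,\ X_0X_1,\ \dots$$
For distinct monomial ideals write $\ia\prec\ia'$ if the first monomial of the list which lies in exactly one of them lies in $\ia'$.
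\end{notation}

\begin{proposition}\label{progress}
Let $\ia\subset R$ be a monomial ideal which is not a lex ideal. Then $\ia\prec\init_\hlex D(\ia)$ for some elementary distraction $D$.
\end{proposition}

\begin{proof}
First let $D$ be arbitrary and $L\subset\ia$ any lex segment. Let $\pi_L:R\to\langle L\rangle_k$ be the projection which discards the monomials outside $L$. Since $D-\mathrm{id}$ lowers the degree in $Y$,
\begin{equation}\label{unipotent}
\pi_L\circ D\text{ restricts to an automorphism of }\langle L\rangle_k.\tag{$*$}
\end{equation}
So each monomial of $L$ equals $\pi_L(f)$ for some form $f\in D(\ia)$, and it is then the leading monomial of $f$. Hence $L\subset\init_\hlex D(\ia)$.

As $\ia$ is not a lex ideal, the list contains neighbours $v>u$ of equal degree with $v\notin\ia$ and $u\in\ia$. Take the first such pair, and let $d$ be its degree. In each degree less than $d$ the monomials of $\ia$ form a lex segment. So do the monomials of $\ia_d$ greater than $u$; from now on $L$ denotes this last segment. By the first paragraph, $\init_\hlex D(\ia)$ contains all monomials of $\ia$ listed before $u$. It remains to find $D$ and a form $f\in D(\ia)_d$ whose leading monomial is greater than $u$ and not in $L$.

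Let $Y=X_j$ be the last variable dividing $u$. Since $u\neq X_0^d$, we have $j\geq1$. Put $X:=X_{j-1}$ and $Z:=X_r$. As $v$ is the least monomial of degree $d$ greater than $u$,
$$u=wY^e\quad\text{and}\quad v=wXZ^{e-1}$$
with $e\geq1$ and a monomial $w\in k[X_0,\dots,X_{j-1}]$.

\emph{Case 1: $Y=Z$.} Take $\ell:=Y-X$ and $f:=D(u)=u-v$.

\emph{Case 2: $Y\neq Z$.} Take $\ell:=Y-X-Z$. By \eqref{unipotent} there is $g\in u+\langle L\rangle_k$ such that no monomial of $L$ occurs in $f:=D(g)$. The monomials
$$v_s:=wXY^{e-1-s}Z^s\qquad(0\leq s\leq e-1)$$
are greater than $u$, so it suffices to show that one of them occurs in $f$.

Let $c_s$ be the coefficient of $v_s$ in $g$, and put $c_{-1}:=1$. Since $v_{e-1}=v\notin\ia$, we have $c_{e-1}=0$. The monomials whose image under $D$ involves $v_s$ are
$$v_s,\qquad v_sY/X=wY^{e-s}Z^s\qquad\text{and, if $s\geq1$,}\qquad v_sY/Z=v_{s-1}.$$
The second one equals $u$ if $s=0$. If $s\geq1$, it is less than $u$ and does not occur in $g$. Hence $v_s$ has coefficient $c_s-c_{s-1}$ in $f$. These coefficients add up to $c_{e-1}-c_{-1}=-1$, so they do not all vanish.
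\end{proof}

\begin{corollary}\label{chain}
Let $\ia_0\subset R$ be a monomial ideal. Then there is a finite sequence $\ia_0,\id_1,\ia_1,\dots,\id_s,\ia_s$ of homogeneous ideals of $R$, all with the same Hilbert function, such that
\begin{itemize}
\item $\ia_{j-1}S$ and $\ia_jS$ are initial ideals of $\id_jS$ for $1\leq j\leq s$,
\item $h^i_{\ia_{j-1}S}=h^i_{\id_jS}\leq h^i_{\ia_jS}$ for $1\leq j\leq s$ and all $i\in\N$,
\item $\ia_s$ is a lex ideal of $R$.
\end{itemize}
\end{corollary}

\begin{proof}
As long as $\ia_{j-1}$ is not a lex ideal, choose $D$ by Proposition \ref{progress} and put $\id_j:=D(\ia_{j-1})$ and $\ia_j:=\init_\hlex\id_j$. Initial ideals commute with extension from $R$ to $S$. So by Lemmas \ref{shape} and \ref{line}~a) and Proposition \ref{cohomology} we only have to see that the process stops.

Suppose that $\ia_0\prec\ia_1\prec\cdots$ is infinite. Fix $d$ and record by a word in $0$ and $1$ which of the listed monomials of degree at most $d$ lie in $\ia_j$. This word is lexicographically non-decreasing in $j$, hence eventually constant. So the monomials lying in almost all $\ia_j$ span an ideal $\il$ with the same Hilbert function as the $\ia_j$. Being finitely generated, $\il$ is contained in almost all $\ia_j$, and therefore equal to almost all of them. This is a contradiction.
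\end{proof}

\begin{example}
Let $R=k[x,y,z]$ and $\ia=(x^2,xy,y^2,xz^2)$. In the proof of Proposition \ref{progress} we have $v=xz$, $u=y^2$, $L=\{x^2,xy\}$ and $\ell=y-x-z$. Then $g=y^2+xy+x^2$ and $f=-xz+y^2-yz$. A single step suffices: the initial ideal of $D(\ia)=(x^2,x\ell,y\ell,xz^2)$ is the lex ideal $(x^2,xy,xz,y^3,y^2z)$. In an example of \cite{F}, the extensions of these two monomial ideals to $k[x,y,z,t]$ are linked by one of Mall's ideals.
\end{example}

\section{Application to the strata of the Hilbert scheme}

\begin{theorem}\label{main}
For every field $K$, the strata $H^\geq$ and $H^=$ are connected by lines.
\end{theorem}

\begin{proof}
Let $k$ be an infinite extension of $K$, and let $\ia,\ia'\subset S$ be saturated ideals defining two $k$-valued points of the stratum in question.

\medskip
\emph{The stratum $H^\geq$.} Apply Corollary \ref{chain} with $R=S$ and $\ia_0=\init_\hlex\ia$. Along the sequence $\ia,\ia_0,\id_1,\dots,\ia_s$ the Hilbert function is constant and the functions $h^i$ do not decrease. So all these ideals define points of $H^\geq$. By Lemma \ref{line}~b), a chain of lines in $H^\geq$ joins $[\ia]$ to the point of a lex ideal, and the same holds for $[\ia']$. The two lex ideals have the same Hilbert polynomial. They therefore agree in large degrees and define the same point.

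\medskip
\emph{The stratum $H^=$.} No associated prime of $S/\ia$ or $S/\ia'$ contains $S_1$. As $k$ is infinite, we may choose the variables so that $X_n$ is a non-zerodivisor on both rings. Let $R:=k[X_0,\dots,X_{n-1}]$. We use the familiar property of the reverse lexicographic order: if $X_n$ divides the leading monomial of a form $f\in\ia$, then it divides $f$. In that case $f/X_n\in\ia$. Hence $\init_\rlex\ia=\ia_0S$ for a monomial ideal $\ia_0\subset R$.

Apply Corollary \ref{chain} to $\ia_0$. All ideals of the sequence
$$\ia,\ \ia_0S,\ \id_1S,\ \dots,\ \ia_sS$$
have Hilbert function $h_\ia=f_0$. They are saturated, because $X_n$ is a non-zerodivisor modulo each of them. So $h^0=f_0$ throughout, while the other functions $h^i$ do not decrease. By Lemma \ref{line}~b), a chain of lines in $H^=$ joins $[\ia]$ to $[\ia_sS]$. Now $\ia_s$ is the lex ideal of $R$ with Hilbert function $m\mapsto f_0(m)-f_0(m-1)$. Starting from $\ia'$, we thus arrive at the same point.
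\end{proof}

\begin{remark}
In \cite{F} it is also shown that the saturated ideals of either stratum are \emph{connected by Gr\"obner deformations}, that is, by steps $\id\mapsto(\init_\tau\id)^\sat$ or $\id\mapsto(\Gin_\tau\id)^\sat$ and their inverses, all within the stratum. Our chains give this too. Since $(\init_\tau\id)^\sat$ depends only on $\id^\sat$, it suffices to saturate their members. For $H^=$ one keeps the variables fixed and begins with the step from $\ia$ to $\Gin_\rlex\ia=\init_\rlex\gamma(\ia)$. Here $\gamma$ is a general change of coordinates, so that $X_n$ is a non-zerodivisor modulo $\gamma(\ia)$.
\end{remark}

\end{document}
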